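\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\pp}{\mathbb P}
\newcommand{\ev}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\GG}{\overline{\mathcal G}}
\newcommand{\GT}{\mathbb{GT}}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\sw}{\mathsf w}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\title[Multilevel Dyson Brownian motions for all $\beta>0$]{Multilevel Dyson Brownian motions for all $\beta>0$ via Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the multilevel Dyson Brownian motion for every $\beta>0$ and prove that it is the diffusive limit of the Jack dynamics of Gorin and Shkolnikov, from any initial condition in the closed Gelfand--Tsetlin cone. The process was previously available for $\beta\ge2$, and the convergence for $\beta=2$ and $\beta\ge4$. The limit is a Feller process with two-sided Gaussian bounds on its transition density. For $\beta<2$ it is not a semimartingale. The proof writes the generator, and its discrete counterpart, in divergence form with bounded coefficients.
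\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preface}
Fix $\beta=2\theta>0$ and write $\Delta(x)=\prod_{i<j}(x_i-x_j)$. The Hermite ensemble of variance $t$ has density proportional to $\Delta(x)^{\beta}e^{-|x|^2/2t}$ on $\{x_1>\dots>x_N\}$. It is the law at time $t$ of the Dyson Brownian motion
\begin{equation}\label{eq_DBM}
\mathrm dx_i=\sum_{r\ne i}\frac{\theta}{x_i-x_r}\dd t+\mathrm dW_i,\qquad 1\le i\le N,
\end{equation}
started at zero. This system has a unique strong solution for every $\theta>0$ \cite{CL}.

The ensemble is also the top level of a random interlacing array. Put $d=N(N+1)/2$ and consider the Gelfand--Tsetlin cone
\[
\G=\big\{y=(y^k_i)_{1\le i\le k\le N}\in\rr^d:\ y^{k}_i>y^{k-1}_i>y^{k}_{i+1},\ 1\le i<k\le N\big\}
\]
with the measure $\mu(\mathrm dy)=w(y)\dd y$, where
\begin{equation}\label{eq_w}
w(y)=\Delta(y^N)\prod_{k=1}^{N-1}\Big(\Delta(y^k)^{2-2\theta}\prod_{i=1}^{k+1}\prod_{j=1}^{k}|y^{k+1}_i-y^k_j|^{\theta-1}\Big).
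\end{equation}
We list each level in decreasing order. The Hermite $\beta$ corners process of variance $t$ is the probability measure proportional to $e^{-|y^N|^2/2t}\mu(\mathrm dy)$.

Under this measure the levels form a downward Markov chain with the Dixon--Anderson kernel. That is, $y^{k-1}$ consists of the zeros of $\sum_r D_r\prod_{r'\ne r}(z-y^k_{r'})$, where $(D_r)$ is an independent Dirichlet$(\theta,\dots,\theta)$ vector \cite[Chapter 4]{For}. We call a law on $\GG$ \emph{$\theta$--Gibbs} if its lower levels are obtained from the top one by this chain. The point mass at $0$ is an example.

A multilevel Dyson Brownian motion is a Markov process on $\GG$ that joins these two structures. For $\theta=1$ it is Warren's system of interlacing reflected Brownian motions \cite{W}. For general $\theta$, Gorin and Shkolnikov \cite{GS} used Jack polynomials to define a Markov chain on the integer points of $\GG$, and showed that its diffusive rescalings are tight. For $\theta\ge2$ they identified the limit with the solution of
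\begin{equation}\label{eq_SDE}
\mathrm dY=b(Y)\dd t+\mathrm dW,\qquad
b^k_i(y)=\sum_{j=1}^{k-1}\frac{\theta-1}{y^k_i-y^{k-1}_j}-\sum_{r\ne i}\frac{\theta-1}{y^k_i-y^k_r},
\end{equation}
started in $\G$ or at $0$. They proved that \eqref{eq_SDE} is weakly well posed from interior points for $\theta>1$, and conjectured the convergence in that range. For $\theta=1$ the limit is Warren's process \cite{GS2}.

Later, Ramanan and Shkolnikov \cite{RS} proved that the semigroups of \eqref{eq_DBM} in different dimensions are intertwined for all $\theta>0$. Budway and Shkolnikov \cite{BS} treated \eqref{eq_SDE} for all $\theta>1$ and $\theta$--Gibbs initial laws. They constructed a solution whose levels are Dyson Brownian motions, proved that it is unique among solutions with the same fixed time laws, and recovered Warren's process as $\theta\downarrow1$.

To our knowledge, for $\theta<1$ neither the uniqueness of the limit nor the existence of a Markov process with the expected generator has been established. The construction is posed as a problem in \cite[Remark 1.3]{RS}. This range contains the case $\beta=1$ of real symmetric matrices. The difficulty is that adjacent levels now attract each other, and a small gap between them behaves like a Bessel process of dimension $\theta<1$. The drift is then not integrable along paths, and one no longer expects the absence of triple collisions on which the localization in \cite{GS} rests.

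\subsection{Our results}
For $y\in\G$ and $2\le k\le N$ define the $k\times(k-1)$ matrix
\begin{equation}\label{eq_h}
h^k_{ij}(y)=\prod_{s\ne j}\frac{y^k_i-y^{k-1}_s}{y^{k-1}_j-y^{k-1}_s}\;\prod_{r\ne i}\frac{y^{k-1}_j-y^k_r}{y^k_i-y^k_r}.
\end{equation}
Its entries are positive by interlacing, and its columns sum to $1$ by Lagrange interpolation. For coordinate labels $\alpha=(k,i)$ and $\gamma=(n,r)$ set
\begin{equation}\label{eq_A}
A_{\alpha\gamma}=\begin{cases}
(h^nh^{n-1}\cdots h^{k+1})_{ri},& n>k,\\
\one_{\{i=r\}},&n=k,\\
-(h^kh^{k-1}\cdots h^{n+1})_{ir},&n<k.
\end{cases}
\end{equation}
Thus $A-\mathrm{Id}$ is antisymmetric, has entries in $[-1,1]$, and does not depend on $\theta$. Let $\HH$ be the space of $f\in H^1_{\mathrm{loc}}(\G)$ with $f,|\nabla f|\in L^2(\mu)$, and put
\[
\E(f,g)=\frac12\int_\G\sum_{\alpha,\gamma}A_{\alpha\gamma}\,\partial_\alpha f\,\partial_\gamma g\dd\mu,\qquad f,g\in\HH .
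\]
This form is closed and satisfies the sector condition. It therefore determines a contraction semigroup $P_t$ on $L^2(\mu)$ through $\frac{\mathrm d}{\mathrm dt}\langle P_tf,g\rangle=-\E(P_tf,g)$.

Let $\F$ be the set of differences of two coordinates on the same level or on adjacent levels, signed so as to be positive on $\G$. Write \eqref{eq_w} as $w=\prod_{\ell\in\F}\ell^{\sigma_\ell}$, and set
\[
V(y,r)=r^d\prod_{\ell\in\F}(\ell(y)+r)^{\sigma_\ell}.
\]

\begin{theorem}\label{thm_exist}
For every $\theta>0$ and $N\ge1$, the semigroup $P_t$ has a kernel $p_t(y,z)$ with respect to $\mu$ which is continuous on $(0,\infty)\times\GG\times\GG$. For some $C=C(N,\theta)$,
\begin{equation}\label{eq_Gauss}
\frac{e^{-C|y-z|^2/t}}{C\,V(y,\sqrt t)}\le p_t(y,z)\le\frac{C\,e^{-|y-z|^2/(Ct)}}{V(y,\sqrt t)}.
\end{equation}
This kernel is the transition density of a conservative Feller process $Y$ on $\GG$ with continuous paths.
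\end{theorem}

We call $Y$ the multilevel Dyson Brownian motion. Let $X$ be the chain of \cite{GS}, normalized as in Section \ref{sec_prelim}, let $\one=(1,\dots,1)$, and put
\[
Y_\delta(t)=\delta X(t/\delta^{2})-(t/\delta)\one .
\]
Our main result is the following.

\begin{theorem}\label{thm_conv}
Let $\theta>0$ and $N\ge1$. Suppose that, as $\delta\downarrow0$, $Y_\delta(0)$ converges in law to a random point of $\GG$. Then $Y_\delta$ converges in law in $D([0,\infty),\rr^d)$ to $Y$ started from that point.
\end{theorem}

The next theorem describes the limit. Write $\LL=\frac12\sum_\alpha\partial_\alpha^2+b\cdot\nabla$. A solution of \eqref{eq_SDE} is understood to take values in $\GG$ and to spend zero Lebesgue time on $\partial\G$, where $b$ is undefined.

\begin{theorem}\label{thm_prop}
The following hold for an arbitrary initial law on $\GG$.
\begin{enumerate}[(a)]
\item Let $\theta>0$ and $\varphi\in C^3_b(\rr^d)$. Suppose that each $\partial_{(k,i)}\varphi$ vanishes on the hyperplanes $\{y^k_i=y^{k-1}_j\}$ with $j\in\{i-1,i\}\cap\{1,\dots,k-1\}$. Then $\varphi(Y(t))-\int_0^t\LL\varphi(Y(s))\dd s$ is a martingale.
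\item If $\theta>1$, then $Y$ is the unique weak solution of \eqref{eq_SDE}.
\item If $\theta<1$ and $N\ge2$, then $Y$ is not a semimartingale.
\item If $\theta>0$ and $Y(0)$ is $\theta$--Gibbs, then each $Y(t)$ is $\theta$--Gibbs and each level $Y^k$ is a $k$--dimensional Dyson Brownian motion. In particular, if $Y(0)=0$, then $Y(t)$ is the Hermite $\beta$ corners process of variance $t$.
\end{enumerate}
\end{theorem}

Together these theorems confirm three predictions made in \cite[Section 1.2]{GS}: convergence to \eqref{eq_SDE} for all $\theta>1$, Dyson marginals for all $\theta>0$, and the failure of the semimartingale property for $\theta<1$. Part (a) gives the generator and the reflection conditions conjectured in \cite[Remark 1.3]{RS}. Part (b) removes the Gibbs assumptions from the existence and uniqueness theorem of \cite{BS}.

\subsection{Our methods}
We do not analyze the collisions. Instead, we absorb the singular drift into the weight $w$ and the bounded matrix $A$, which makes energy estimates available up to the boundary. The choice of $A$ comes from random matrices: $h^k_{ij}$ is the squared overlap between eigenvectors of two consecutive corners of a Hermitian matrix. Such overlaps govern the covariation of the levels in the reversible diffusion of Adler, Nordenstam and van Moerbeke \cite{ANV}. Here they enter antisymmetrically.

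The main step is Proposition \ref{prop_div}, an exact discrete version of this divergence form with uniformly bounded coefficients. It is built from two-level weights that deform the squared Clebsch--Gordan coefficients of $U(k)\supset U(k-1)$. Related rules for passing a jump between levels appear in \cite{BP}, and related uses of Lagrange interpolation in \cite{AF}.

The analytic tools are classical. Singular drifts were encoded by bounded non-symmetric matrices in \cite{Os}. Markov chain approximations of uniformly elliptic divergence form operators were developed in \cite{SZ} and, without symmetry, in \cite{DK}. We also use the arguments of Nash \cite{Na} and Davies \cite{Da}, the pseudo-Poincar\'e method described in \cite{SC}, and the Harnack inequality of Lierl and Saloff-Coste \cite{LSC}.

Throughout, $c$ and $C$ are positive constants that may depend on $N$, $\theta$ and other fixed data, but not on $\delta$. The symbol $\asymp$ denotes comparability up to such constants. Unmarked norms and scalar products are those of $L^2(\mu)$.

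\subsection{Further developments and open problems}
For $\theta<1$ we characterize $Y$ by its Dirichlet form and as a scaling limit. We do not know whether the martingale problem in Theorem \ref{thm_prop}(a) also characterizes it, or whether $Y$ can be built pathwise from driving Brownian motions. Our constants depend on $N$, so the large $N$ questions raised in \cite{GS} require further ideas.

\section{Discrete space dynamics in divergence form}

\subsection{Preliminaries on the Jack dynamics}\label{sec_prelim}
Let $\GT=\GG\cap\mathbb Z^d$. For $\lambda\in\GT$ and a given level $k$ we abbreviate
\[
l_i=\lambda^k_i-\theta i\quad(1\le i\le k),\qquad m_j=\lambda^{k-1}_j-\theta j\quad(1\le j\le k-1).
\]
Interlacing gives $l_i-m_j\ge0$ for $i\le j$ and $m_j-l_i\ge\theta$ for $i>j$. Also $|l_i-l_r|\ge\theta$ for $i\ne r$.

The particle $(k,i)$ is \emph{blocked} if $i>1$ and $\lambda^k_i=\lambda^{k-1}_{i-1}$. In the chain $X$, an unblocked particle increases by $1$ at rate
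\begin{equation}\label{eq_rate}
q_{(k,i)}(\lambda)=\prod_{r\ne i}\frac{l_i-l_r+1-\theta}{l_i-l_r}\prod_{s=1}^{k-1}\frac{l_i-m_s+\theta}{l_i-m_s+1}.
\end{equation}
When it does, it pushes by $1$ all particles $(n,i)$ with $n>k$ and $\lambda^n_i=\lambda^k_i$. This is the process $X^{multi}_{disc}(t/\theta)$ of \cite{GS}, with the rates computed in \cite[Section 5.1]{GS}. The rates depend only on differences, so we allow negative coordinates. The first $k$ levels evolve autonomously. We denote their jump rates by $Q_k$ and put $Q=Q_N$.

For an unblocked particle we have $m_s-l_i\ge1+\theta$ and $l_s-l_i\ge1+\theta$ when $s<i$. Each factor in \eqref{eq_rate} is therefore bounded above and below, and
\begin{equation}\label{eq_ellip}
c\le q_\alpha(\lambda)\le C\qquad\text{whenever $\alpha$ is unblocked.}
\end{equation}

Define
\begin{gather*}
a_i^\pm(\lambda^k)=\prod_{r\ne i}\Big(1\pm\frac{\theta}{l_i-l_r}\Big),\qquad
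M_k(\lambda^k)=\Delta(l)\prod_{i<r}\frac{\Gamma(l_i-l_r+\theta)}{\Gamma(l_i-l_r+1-\theta)},\\
\Pi_k(\lambda^k,\lambda^{k-1})=\Delta(l)\Delta(m)\prod_{r\le s}\frac{\Gamma(l_r-m_s+\theta)}{\Gamma(l_r-m_s+1)}\prod_{r>s}\frac{\Gamma(m_s-l_r)}{\Gamma(m_s-l_r+1-\theta)},
\end{gather*}
so that $M_1=\Pi_1=1$. Put $\sw_k=M_k\prod_{n\le k}\Pi_n/M_n$ and $\sw=\sw_N$. A law on $\GT$ is \emph{Jack--Gibbs} if the conditional probability of $\lambda$ given $\lambda^N$ is
\begin{equation}\label{eq_JG}
\prod_{k=2}^N\frac{\Gamma(k\theta)}{\Gamma(\theta)^k}\,\frac{\Pi_k(\lambda^k,\lambda^{k-1})}{M_k(\lambda^k)}.
\end{equation}
This is the definition in \cite[Section 2.2]{GS}, with the branching rule and the evaluation formula for Jack polynomials substituted. We use two results from that paper.

\begin{proposition}[{\cite[Sections 2.3, 3.1, 5.2 and Theorem 5.1]{GS}}]\label{prop_GS}
Let $\theta>0$.
\begin{enumerate}[(a)]
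\item If $X(0)$ is Jack--Gibbs, then so is $X(t)$, and $X^N$ is a Markov chain which jumps from $\lambda^N$ to $\lambda^N+e_i$ at rate $a^+_i(\lambda^N)$.
\item If the family $Y_\delta(0)$ is tight, then the processes $Y_\delta$ are tight as $\delta\downarrow0$, and all their limit points have continuous paths.
\end{enumerate}
\end{proposition}

The numbers $a_i^\pm$ are non-negative, and vanish exactly when $\lambda^k\pm e_i$ is not weakly decreasing. Summing the residues of $\prod_r(1\pm\theta/(z-l_r))$ gives the first identity below, and $\Gamma(z+1)=z\Gamma(z)$ gives the second:
\begin{equation}\label{eq_one}
\sum_{i=1}^ka_i^\pm=k,\qquad (M_ka_i^+)(\lambda^k)=(M_ka_i^-)(\lambda^k+e_i).
\end{equation}
Hence $M_N$ is an invariant measure for the top level chain. By Proposition \ref{prop_GS}(a), $\sw$ is invariant for $X$.

Now take a $k$--level array $\eta$, and start the $k$--level chain from the Jack--Gibbs law with top level $\eta^k-e_i$. Differentiate its probability of being at $\eta$ at $t=0$. Proposition \ref{prop_GS}(a) and \eqref{eq_one} give
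\begin{equation}\label{eq_flux}
\sum_{\xi:\ \xi^k=\eta^k-e_i}\sw_k(\xi)\,Q_k(\xi,\eta)=\sw_k(\eta)\,a_i^-(\eta^k).
\end{equation}
Both sides are zero if $\eta^k-e_i$ is not weakly decreasing.

\subsection{An identity on one level}

\begin{lemma}\label{lem_kappa}
There are functions $\kappa_{ij}(\lambda^k)\in[-\frac12,\frac12]$, depending only on differences of the coordinates other than $\lambda^k_j$, such that
\[
a_i^--1=\sum_{j=1}^k\kappa_{ij}\,(a_j^--a_j^+).
\]
Moreover, $\kappa_{ij}\to\frac12\one_{\{i=j\}}$ as all gaps of $\lambda^k$ tend to infinity.
\end{lemma}

\begin{proof}
For $S\subset\{1,\dots,k\}$, give an ordering $(\tau_1,\dots,\tau_{|S|})$ of $S$ the weight
\[
\frac1{|S|!}\prod_{r<s}\Big(1+\frac{\theta}{l_{\tau_r}-l_{\tau_s}}\Big).
\]
These weights are non-negative. They sum to $1$ by induction and the first identity in \eqref{eq_one}, which holds for any distinct numbers $l_r$. (This is an additive form of \cite[Chapter III, (1.4)]{M}.)

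For $S=\{1,\dots,k\}$, the index $j$ comes first with probability $a_j^+/k$ and last with probability $a_j^-/k$. Given either event, the other indices are ordered according to the law for $S\setminus\{j\}$. For $j\ne i$ let $t_{ij}$ be the expected position of $i$ under the latter law, and put $t_{ii}=0$. Compute the expected position of $i$ in the ordering of $S$ by conditioning on the first index, and then by conditioning on the last. This gives
\[
1+\frac1k\sum_ja_j^+t_{ij}=a_i^-+\frac1k\sum_ja_j^-t_{ij}.
\]
Since $\sum_j(a_j^--a_j^+)=0$, we can take $\kappa_{ij}=\frac12-t_{ij}/k$. As the gaps grow the orderings become uniform, so $t_{ij}\to k/2$ for $j\ne i$.
\end{proof}

\subsection{Passing a jump between levels}
For $1\le i\le k$ and $1\le j\le k-1$ define the following functions of $(\lambda^k,\lambda^{k-1})$:
\begin{align*}
c^+_{ij}&=\prod_{s\ne j}\frac{l_i-m_s+\theta}{m_j-m_s}\prod_{r\ne i}\frac{m_j-l_r}{l_i-l_r},&
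c^+_{i0}&=\frac{\prod_s(l_i-m_s+\theta)}{\prod_{r\ne i}(l_i-l_r)},\\
c^-_{ij}&=\prod_{s\ne j}\frac{l_i-m_s}{m_j-m_s}\prod_{r\ne i}\frac{m_j-l_r-\theta}{l_i-l_r},&
c^-_{i0}&=\frac{\prod_s(l_i-m_s)}{\prod_{r\ne i}(l_i-l_r)}.
\end{align*}
We use the convention $e_0=0$.

\begin{lemma}\label{lem_c}
Let $(\lambda^k,\lambda^{k-1})$ be an interlacing pair.
\begin{enumerate}[(a)]
\item $\sum_{j=0}^{k-1}c^\pm_{ij}=a_i^\pm(\lambda^k)$, and $\sum_{i=1}^kc^\pm_{ij}=a^\pm_j(\lambda^{k-1})$ for $j\ge1$.
\item $c_{ij}^\pm=0$ if $(\lambda^k\pm e_i,\lambda^{k-1}\pm e_j)$ does not interlace.
\item If $(\lambda^k+e_i,\lambda^{k-1}+e_j)$ interlaces, then
\[
(\Pi_kc^+_{ij})(\lambda^k,\lambda^{k-1})=(\Pi_kc^-_{ij})(\lambda^k+e_i,\lambda^{k-1}+e_j).
\]
\item $c^\pm_{ij}\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A monic polynomial $R$ of degree $k-1$ satisfies
\[
R(z)=\prod_s(z-m_s)+\sum_{j\ge1}R(m_j)\prod_{s\ne j}\frac{z-m_s}{m_j-m_s}.
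\]
For the sum over $j$, take $R(z)=\prod_{r\ne i}(z-l_r)$ at $z=l_i+\theta$, and $R(z)=\prod_{r\ne i}(z-l_r-\theta)$ at $z=l_i$. For the sum over $i$, interpolate at the nodes $l_1,\dots,l_k$. Use the polynomial $\prod_{s\ne j}(z-m_s+\theta)$ at $z=m_j$, and the polynomial $\prod_{s\ne j}(z-m_s)$ at $z=m_j-\theta$.

(b) An increase destroys interlacing only if $\lambda^k_j=\lambda^{k-1}_j$ with $i\ne j$, or $\lambda^k_i=\lambda^{k-1}_{i-1}$ with $j\ne i-1$. Then $c^+_{ij}$ contains the vanishing factor $m_j-l_j$ or $l_i-m_{i-1}+\theta$. For a decrease the corresponding factors are $l_i-m_i$ with $j\ne i$, and $m_j-l_{j+1}-\theta$ with $i\ne j+1$.

(c) The ratio $\Delta(l)/\prod_{r\ne i}(l_i-l_r)$ does not depend on $l_i$, and similarly for $m$. Each ratio of Gamma functions in $\Pi_k$, viewed as a function $g$ of $x=l_r-m_s$, satisfies $(x+\theta)g(x)=(x+1)g(x+1)$. Apply this to the pairs $(i,s)$ with $s\ne j$, where $x$ increases by $1$, and, if $j\ge1$, to the pairs $(r,j)$ with $r\ne i$, where $x$ decreases by $1$. No other factor changes.

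(d) We have $l_i-m_s+\theta\le0$ exactly when $s<i$, and $m_j-l_r\le0$ exactly when $r\le j$. For $j\ge1$, the number of non-positive factors in the numerator and denominator of $c^+_{ij}$ is thus
\[
(i-1-\one_{\{j<i\}})+(j-1)+(j-\one_{\{i\le j\}})+(i-1),
\]
which is even. For $j=0$ it is $2(i-1)$. The claim for $c^-$ follows from (b) and (c).
\end{proof}

Fix $\lambda\in\GT$ and $\alpha=(k,i)$ with $a_i^+(\lambda^k)>0$. Set $i_k=i$ and choose indices on the other levels at random. Going up, given $i_{n-1}$, choose $i_n$ with probability $c^+_{i_ni_{n-1}}/a^+_{i_{n-1}}(\lambda^{n-1})$. Going down, given $i_n$, choose $i_{n-1}$ with probability $c^+_{i_ni_{n-1}}/a^+_{i_n}(\lambda^n)$, and stop when $0$ is chosen. In both cases $c^+$ is evaluated at $(\lambda^n,\lambda^{n-1})$. Lemma \ref{lem_c} shows that these are probability distributions.

Let $n_0$ be the lowest level with a non-zero index, and put
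\[
U^\uparrow_\alpha=\sum_{n>k}e_{(n,i_n)},\qquad U^\downarrow_\alpha=\sum_{n_0\le n<k}e_{(n,i_n)},\qquad U_\alpha=e_\alpha+U^\uparrow_\alpha+U^\downarrow_\alpha .
\]
We write $\pp_\lambda$ and $\ev_\lambda$ for this randomness. Let $J_\alpha$ be the set of vectors $v\in\{0,1\}^d$ which vanish above level $k$ and equal $e_i$ on level $k$. For $v\in J_\alpha$, let $Q_k(\lambda;v)$ be the rate at which the first $k$ levels of $\lambda$ jump by $v$. The total rate at which the particle $\alpha$ moves, pushes included, is
\[
\bar q_\alpha(\lambda)=\sum_{v\in J_\alpha}Q_k(\lambda;v).
\]

\begin{lemma}\label{lem_transport}
For $\alpha=(k,i)$ and a finitely supported function $F$ on $\GT$,
\begin{align}
\sum_\lambda\sw(\lambda)a_i^-(\lambda^k)F(\lambda)
&=\sum_\lambda\sw(\lambda)a_i^+(\lambda^k)\,\ev_\lambda F(\lambda+U_\alpha)\label{eq_T1}\\
&=\sum_\lambda\sw(\lambda)\sum_{v\in J_\alpha}Q_k(\lambda;v)\,\ev_\lambda F(\lambda+v+U_\alpha^\uparrow).\label{eq_T2}
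\end{align}
Terms with $a_i^+(\lambda^k)=0$ on the right are zero.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_c}(b), all arguments of $F$ that occur with positive weight lie in $\GT$. On the right of \eqref{eq_T1}, an array $\lambda$ and a choice of indices have joint weight
\[
\prod_{n<n_0}\frac{\Pi_n}{M_n}\cdot\frac{\prod_{n=n_0}^N\Pi_nc^+_{i_ni_{n-1}}}{\prod_{n=n_0}^{N-1}M_na^+_{i_n}},
\]
evaluated at $\lambda$. By \eqref{eq_one} and Lemma \ref{lem_c}(c), this equals the same expression with minus signs, evaluated at $\eta=\lambda+U_\alpha$. The latter is $\sw(\eta)a_i^-(\eta^k)$ times the probability of the same indices under the procedure that uses $c^-,a^-$ at $\eta$. By Lemma \ref{lem_c}(b), every outcome of that procedure arises from some $\lambda\in\GT$. Summing over the indices with $\eta$ fixed proves \eqref{eq_T1}.

In \eqref{eq_T2} the joint weight is
\[
\sw_k(\lambda)\,Q_k(\lambda;v)\prod_{n>k}\frac{\Pi_nc^+_{i_ni_{n-1}}}{M_{n-1}a^+_{i_{n-1}}}.
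\]
The product involves only levels $k,\dots,N$, and it equals its version with minus signs at $\eta=\lambda+v+U^\uparrow_\alpha$. With $\eta$ fixed, sum first over $v$ using \eqref{eq_flux}, and then over the indices.
\end{proof}

\subsection{The drift as a divergence}

\begin{proposition}\label{prop_div}
There are uniformly bounded coefficients $K_\alpha(\lambda,v)$, $v\in\{0,1\}^d$, invariant under $\lambda\mapsto\lambda+\one$ and zero unless $\lambda+v\in\GT$, such that
\begin{equation}\label{eq_div}
\sum_\lambda\sw(\lambda)\big(\bar q_\alpha(\lambda)-1\big)F(\lambda)
=-\sum_{\lambda,v}\sw(\lambda)K_\alpha(\lambda,v)\big(F(\lambda+v)-F(\lambda)\big)
\end{equation}
for all finitely supported $F$. There are also smooth functions $K^\infty_\alpha(\cdot,v)$ on $\G$ such that $K_\alpha(\lambda,v)-K_\alpha^\infty(\delta\lambda,v)\to0$ as $\delta\downarrow0$, uniformly for $\delta\lambda$ in compact subsets of $\G$, and
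\begin{equation}\label{eq_mean}
\sum_vK^\infty_\alpha(y,v)\,v_\gamma=\tfrac12A_{\alpha\gamma}(y).
\end{equation}
\end{proposition}

\begin{proof}
Let $\alpha=(k,i)$. By Lemma \ref{lem_kappa},
\[
\bar q_\alpha-1=(\bar q_\alpha-a_i^-)+\sum_j\kappa_{ij}(a_j^--a_j^+).
\]
Apply \eqref{eq_T2} to the first term. To the $j$th term of the sum apply \eqref{eq_T1}, with the label $(k,j)$ and the function $\kappa_{ij}F$. Adding $U_{(k,j)}$ does not change $\kappa_{ij}$, so we obtain \eqref{eq_div} with
\[
K_\alpha(\lambda,v)=\sum_{v'\in J_\alpha}Q_k(\lambda;v')\,\pp_\lambda(v'+U^\uparrow_\alpha=v)-\sum_j\kappa_{ij}\,a_j^+\,\pp_\lambda(U_{(k,j)}=v).
\]
This is bounded by \eqref{eq_ellip} and \eqref{eq_one}.

If $\delta\lambda$ stays in a compact subset of $\G$ and $\delta$ is small, there is no blocking or pushing. Uniformly there, $q_\alpha\to1$, $a_j^+\to1$ and $\kappa_{ij}\to\frac12\one_{\{i=j\}}$. On each level $n$ we also have $c^+_{ij}-h^n_{ij}(\delta\lambda)\to0$ for $j\ge1$. Hence $K_\alpha$ has a limit $K^\infty_\alpha$ which is a polynomial in the entries of the matrices $h^n$. With expectations taken under the limiting probabilities,
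\[
\sum_vK_\alpha^\infty v=(e_\alpha+\ev U_\alpha^\uparrow)-\tfrac12\ev U_\alpha=\tfrac12\big(e_\alpha+\ev U^\uparrow_\alpha-\ev U^\downarrow_\alpha\big).
\]
The limiting upward and downward transition probabilities are the entries of the $h^n$. Comparing with \eqref{eq_A} gives \eqref{eq_mean}.
\end{proof}

\section{Construction of the multilevel Dyson Brownian motion}

In this section we prove Theorem \ref{thm_exist}. Balls $B(y,r)$ and $r$--neighborhoods $E^r$ of sets are taken in $\GG$.

\subsection{Volume estimates}
The weight $w$ is integrable over bounded subsets of $\G$, because the corners process has a finite normalizing constant.

\begin{lemma}\label{lem_vol}
Let $\tilde w=\prod_{\ell\in\F}\ell^{\tilde\sigma_\ell}$, with real exponents, be integrable over bounded subsets of $\G$. Then, uniformly in $y\in\GG$ and $r>0$,
\[
\int_{B(y,r)}\tilde w(z)\dd z\asymp r^d\prod_\ell(\ell(y)+r)^{\tilde\sigma_\ell}.
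\]
In particular, $\mu(B(y,r))\asymp V(y,r)$ and $\mu$ is doubling.
\end{lemma}

\begin{proof}
Fix a closed Euclidean ball $B_0\subset\G\cap B(0,1)$ of positive radius. For $z\in B_0$,
\begin{equation}\label{eq_inner}
y+rz\in B(y,r),\qquad\ell(y+rz)\asymp\ell(y)+r\quad(\ell\in\F).
\end{equation}
This gives the lower bound.

For the upper bound, scale so that $r=1$. For some $R\in\{1,100,\dots,100^{d^2}\}$, none of the numbers $|y_\alpha-y_\gamma|$ lies in $(R,100R]$. Then $|y_\alpha-y_\gamma|\le R$ is an equivalence relation. Replace each coordinate by the smallest one in its class. This preserves weak inequalities, so it gives a point $y^*\in\GG$ with $|y-y^*|_\infty\le R$.

Let $\F_0=\{\ell:\ell(y^*)=0\}$. For $\ell\notin\F_0$ we have $\ell(y)>100R$, so $\ell\asymp\ell(y)+1$ on $B(y,1)$. For $\ell\in\F_0$ we have $\ell(y)+1\asymp1$. It remains to bound the integral of $w_0=\prod_{\ell\in\F_0}\ell^{\tilde\sigma_\ell}$ over $B(y,1)$ by a constant.

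After translation by $-y^*$, this integral is at most that of $w_0$ over $\mathcal C\cap[-2R,2R]^d$, where $\mathcal C=\{\ell>0\text{ for all }\ell\in\F_0\}$. Near $y^*$ the cone $\G$ coincides with $y^*+\mathcal C$, and $\tilde w$ is comparable to $w_0$. So $w_0$ is integrable near $0$ in $\mathcal C$, and by homogeneity over every bounded part of $\mathcal C$. Finally, there are only finitely many possible pairs $(\F_0,R)$.
\end{proof}

\subsection{Functional inequalities}
Let $T_R=\{y\in\GG:y^N_1-y^N_N\le R\}$ and $\nu=d+\sum_\ell\max(\sigma_\ell,0)$.

\begin{proposition}\label{prop_ineq}
\begin{enumerate}[(a)]
\item Restrictions of functions in $C_c^\infty(\rr^d)$ are dense in $\HH$.
\item For $f\in\HH$, $y\in\GG$ and $r>0$,
\[
\inf_{a\in\rr}\int_{B(y,r)}|f-a|^2\dd\mu\le Cr^2\int_{B(y,2r)}|\nabla f|^2\dd\mu.
\]
\item If $f\in\HH$ vanishes outside $T_R$ and $0<r\le1$, then
\[
\|f\|^2\le Cr^2\|\nabla f\|^2+C_R\,r^{-\nu}\|f\|^2_{L^1(\mu)}.
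\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\zeta$ be a smooth probability density supported in $B_0$, and put $S_rf(y)=\int f(y+rz)\zeta(z)\dd z$. The function $S_rf$ is smooth in a neighborhood of $\GG$ in $\rr^d$, and $\nabla S_rf=S_r\nabla f$. By \eqref{eq_inner},
\begin{equation}\label{eq_S1}
|S_rf(y)|\le\frac{C}{V(y,r)}\int_{B(y,r)}|f|\dd\mu .
\end{equation}
Apply this to $f^2$ and integrate over a Borel set $E\subset\GG$. Since $(S_rf)^2\le S_r(f^2)$, and $V(y,r)\asymp V(z,r)$ when $|y-z|<r$, we get
\begin{equation}\label{eq_S2}
\int_E|S_rf|^2\dd\mu\le C\int_{E^r}f^2\dd\mu.
\end{equation}
For $f\in\HH$ we have $|f-S_rf|\le\int_0^rS_s|\nabla f|\dd s$ almost everywhere. Therefore
\begin{equation}\label{eq_S3}
\int_E|f-S_rf|^2\dd\mu\le Cr^2\int_{E^r}|\nabla f|^2\dd\mu .
\end{equation}

(a) The operators $S_r$ are uniformly bounded on $L^2(\mu)$ by \eqref{eq_S2}. As $r\downarrow0$ they converge strongly to the identity on $C_c(\G)$, hence on $L^2(\mu)$. They commute with $\nabla$, so $S_rf\to f$ in $\HH$. It remains to cut off at infinity.

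(b) By \eqref{eq_S1}, we have $|\nabla S_rf|^2\le CV(y,r)^{-1}\int_{B(y,2r)}|\nabla f|^2\dd\mu$ on the convex set $B(y,r)$. Take $a=S_rf(y)$ and use \eqref{eq_S3}.

(c) On $T_R$ we have $V(y,r)\ge c_Rr^\nu$. So \eqref{eq_S1} and \eqref{eq_S3} give
\[
\|f\|^2=\langle f,f-S_rf\rangle+\langle f,S_rf\rangle\le Cr\|f\|\|\nabla f\|+C_Rr^{-\nu}\|f\|_{L^1(\mu)}^2,
\]
and the claim follows from Young's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm_exist}}
For $f\in\HH$ and $g=(f\vee0)\wedge1$ we have $|\nabla g|\,|\nabla(f-g)|=0$ almost everywhere. Hence $\E(f\pm g,f\mp g)=\E(f-g,f-g)\ge0$, and both $P_t$ and its adjoint $P_t^*$ are sub-Markovian \cite[Section I.4]{MR}.

By Proposition \ref{prop_ineq}(a), the symmetric part $\frac12\int\nabla f\cdot\nabla g\dd\mu$ of $\E$ is a regular, strongly local Dirichlet form on $\GG$. Its intrinsic metric is a multiple of the Euclidean one, because $\GG$ is convex. We use the following case of the parabolic Harnack inequality and H\"older estimate of \cite{LSC}, in which there are no lower order terms.

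\begin{theorem}[\cite{LSC}]\label{thm_LSC}
Suppose that the symmetric part of $\E$ is as above, that $\mu$ is doubling, that the Poincar\'e inequality of Proposition \ref{prop_ineq}(b) holds, and that $A-\mathrm{Id}$ is bounded and antisymmetric. Let $u$ be a local weak solution on $(0,\infty)\times\GG$ of the heat equation for $\E$ or for its adjoint. Then $u$ has a locally H\"older continuous version, whose H\"older norm on a compact set is controlled by the supremum of $|u|$ on a neighborhood. If $u\ge0$, then it satisfies the scale invariant parabolic Harnack inequality, and consequently
\begin{equation}\label{eq_Harnack}
u(t,y)\le Ce^{C|y-y'|^2/t}\,u(2t,y'),\qquad t>0,\quad y,y'\in\GG.
\end{equation}
\end{theorem}

All the hypotheses have been verified. The remaining deductions are standard, and we give them for completeness.

\smallskip\noindent\emph{The kernel.} Averaging \eqref{eq_Harnack} gives $|P_tf(y)|\le CV(y,\sqrt t)^{-1/2}\|f\|$. So $P_tf(y)=\langle k_t(y),f\rangle$ for a non-negative $k_t(y)\in L^2(\mu)$, which depends continuously on $(t,y)$ by the H\"older estimate. Define $k_t^*$ in the same way for $P_t^*$. Then $p_{t+s}(y,z)=\langle k_t(y),k^*_s(z)\rangle$ is a continuous kernel for $P_{t+s}$. It solves the heat equation in $y$ and the adjoint equation in $z$.

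Since $w$ and $A$ are homogeneous, $p_{a^2t}(ay,az)=a^{-D}p_t(y,z)$, where $D=d+\sum_\ell\sigma_\ell$. It therefore suffices to prove \eqref{eq_Gauss} at $t=1$.

\smallskip\noindent\emph{Upper bound.} Let $\psi$ be bounded with $|\nabla\psi|\le a$, and let $u(t)=P_tf$ or $P_t^*f$. Testing the equation against $e^{2\psi}u$ gives
\[
\tfrac{\mathrm d}{\mathrm dt}\|e^\psi u\|^2\le-\|e^\psi\nabla u\|^2+Ca\|e^\psi u\|\|e^\psi\nabla u\|,
\]
and so
\begin{equation}\label{eq_Davies}
\|e^\psi u(t)\|^2+\frac12\int_0^t\|e^\psi\nabla u(s)\|^2\dd s\le e^{Ca^2t}\|e^\psi f\|^2 .
\end{equation}
Apply \eqref{eq_Harnack} in both variables. Then use \eqref{eq_Davies} with $\psi=a\min(|\cdot-z|,|y-z|)$ and optimize over $a$. The result is
\[
p_1(y,z)\le\frac{C\langle\one_{B(y,1)},P_4\one_{B(z,1)}\rangle}{V(y,1)V(z,1)}\le\frac{Ce^{-c|y-z|^2}}{\sqrt{V(y,1)V(z,1)}}.
\]
The ratio $V(y,1)/V(z,1)$ grows at most polynomially in $|y-z|$, which proves the upper bound.

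\smallskip\noindent\emph{Conservativeness.} Let $f\ge0$ be bounded with compact support. Let $\chi_R$ be a cutoff equal to $1$ on $B(0,R)$ and to $0$ outside $B(0,2R)$, with $|\nabla\chi_R|\le1$. By \eqref{eq_Davies} with $\psi=\min(|\cdot|,R)$,
\[
|\langle\chi_R,P_t^*f-f\rangle|=\Big|\int_0^t\E(\chi_R,P_s^*f)\dd s\Big|\le C_{t,f}\,e^{-R}\,V(0,2R)^{1/2}.
\]
Letting $R\to\infty$ shows that $P_t1=1$ almost everywhere. By continuity of the kernel and the upper bound, this holds everywhere.

\smallskip\noindent\emph{Lower bound.} By the last two steps, $\int_{B(y,R)}p_{1/2}(y,\cdot)\dd\mu\ge\frac12$ for some $R$ independent of $y$. So $p_{1/2}(y,z')\ge c/V(y,1)$ for some $z'\in B(y,R)$. Now apply \eqref{eq_Harnack} in the second variable.

Finally, the upper bound and doubling give
\begin{equation}\label{eq_four}
\int|z-y|^4p_t(y,z)\,\mu(\mathrm dz)\le Ct^2,\qquad y\in\GG .
\end{equation}
It follows that $P_t$ is a strongly continuous semigroup on $C_0(\GG)$. The associated Feller process has continuous paths by Kolmogorov's criterion. \qed

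\section{Convergence to multilevel Dyson Brownian motion}

We prove Theorem \ref{thm_conv} in three steps. Step 1 compares the discrete and continuous norms. Step 2 treats initial laws with square integrable densities. Step 3 shows that every initial condition produces such a density at positive times.

Put $y_t(\lambda)=\delta\lambda-(t/\delta)\one$ and $\mu_\delta(\lambda)=\delta^D\sw(\lambda)$, with $D=d+\sum_\ell\sigma_\ell$. We write $\langle\cdot,\cdot\rangle_\delta$ and $\|\cdot\|_\delta$ for the scalar product and norm of $\ell^2(\GT,\mu_\delta)$. All our weights and coefficients are invariant under translation along $\one$, so the estimates below are uniform in $t$.

\subsection{Step 1: Interpolation}
All arguments of the Gamma functions in $\sw$ are at least $\min(\theta,1)$. Stirling's formula thus gives
\begin{equation}\label{eq_Stirling}
\mu_\delta(\lambda)\asymp V(y_t(\lambda),\delta),\qquad\mu_\delta(\lambda)=\delta^dw(y_t(\lambda))(1+o(1)).
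\end{equation}
The first estimate holds on all of $\GT$. The second is uniform for $y_t(\lambda)$ in compact subsets of $\G$.

The hyperplanes $y_\alpha\in\mathbb Z$ and $y_\alpha-y_\gamma\in\mathbb Z$ cut $\rr^d$ into simplices, and $\GG$ is a union of some of them. The vertices of each simplex are obtained from its lowest vertex by adding the $d$ unit vectors one at a time. For a function $\rho$ on $\GT$, let $I_t\rho$ be the function on $\GG$ that equals $\rho(\lambda)$ at $y_t(\lambda)$ and is affine on the image under $y_t$ of each simplex.

For $v\in\{0,1\}^d$ put $\nabla_v\rho(\lambda)=\delta^{-1}(\rho(\lambda+v)-\rho(\lambda))$ if $\lambda+v\in\GT$, and $\nabla_v\rho(\lambda)=0$ otherwise. Define
\[
\mathcal D_\delta(\rho)=\delta^{-2}\sum_{\lambda,\eta}\mu_\delta(\lambda)Q(\lambda,\eta)(\rho(\eta)-\rho(\lambda))^2 .
\]

\begin{lemma}\label{lem_interp}
\begin{enumerate}[(a)]
\item $\|I_t\rho\|_{L^p(\mu)}\asymp\|\rho\|_{\ell^p(\mu_\delta)}$ for $p=1,2$. Also, $\mu_\delta(y_t^{-1}E)\le C\mu(E^{2d\delta})$ for $E\subset\GG$.
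\item $\sum_v\|\nabla_v\rho\|_\delta^2\le C\|\nabla I_t\rho\|^2\le C'\mathcal D_\delta(\rho)$.
\item For $g\in C_c(\rr^d)$, we have $\langle\rho,g\circ y_t\rangle_\delta-\langle I_t\rho,g\rangle\to0$ uniformly over $\|\rho\|_\delta\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S\subset\GG$ be a rescaled simplex with a vertex $y=y_t(\lambda)$, and let $S'$ be $S$ shrunk by the factor $\frac12$ about its barycenter. Each $\ell\in\F$ is non-constant on $S$, and takes values in $\delta\mathbb Z_{\ge0}$ at the vertices. Hence $\ell\asymp\ell(y)+\delta$ on $S'$. By \eqref{eq_Stirling} and Lemma \ref{lem_vol}, $\delta^dw\asymp\mu_\delta(\lambda)$ on $S'$ and $\mu(S)\asymp\mu_\delta(\lambda)$. Part (a) follows, since all norms on the affine functions on a fixed simplex are equivalent.

If $\lambda,\lambda+v\in\GT$, then they are vertices of a common simplex contained in $\GG$. This gives the first inequality in (b). On a simplex, each partial derivative $\partial_\alpha I_t\rho$ equals $\nabla_{e_\alpha}\rho(\lambda)$ for a pair of its vertices $\lambda,\lambda+e_\alpha$. By \eqref{eq_ellip} we have $Q(\lambda,\lambda+e_\alpha)\ge c$, which gives the second inequality.

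If $g$ is supported in $\G$, then (c) follows from \eqref{eq_Stirling} and uniform continuity, because the interpolation of the indicator of an interior lattice point has Lebesgue integral $\delta^d$. For general $g$, remove a thin neighborhood of $\partial\G$. Its contribution to both terms is small by (a) and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Step 2: The equation for limiting densities}
Let $\rho(t)\mu_\delta$ be a sub-probability measure evolving under $X(t/\delta^2)$, with $\rho$ initially in $\ell^2(\mu_\delta)$. The rates are bounded and $\mu_\delta$ is invariant. So the generator is bounded on $\ell^2(\mu_\delta)$, and
\begin{equation}\label{eq_energy}
\tfrac{\mathrm d}{\mathrm dt}\|\rho(t)\|^2_\delta=-\mathcal D_\delta(\rho(t)).
\end{equation}
The same identity holds for the chain killed on leaving a set, with $\rho$ extended by zero.

\begin{proposition}\label{prop_dens}
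Let $\rho_\delta(t)$, $t\ge s$, be such densities for the chain without killing. Suppose that, along a sequence $\delta\downarrow0$, $I_s\rho_\delta(s)$ converges weakly in $L^2(\mu)$ to $u_0$. Then, for every $t\ge s$, $I_t\rho_\delta(t)$ converges weakly to $P^*_{t-s}u_0$.
\end{proposition}

\begin{proof}
Fix $T>s$ and put $u_\delta(t)=I_t\rho_\delta(t)$. By \eqref{eq_energy} and Lemma \ref{lem_interp},
\begin{equation}\label{eq_apriori}
\sup_{s\le t\le T}\|\rho_\delta(t)\|_\delta^2+\int_s^T\Big(\|\nabla u_\delta\|^2+\sum_v\|\nabla_v\rho_\delta\|^2_\delta\Big)\dd t\le C.
\end{equation}

Let $\bar q_{\alpha\gamma}$ be the rate of jumps that move both $\alpha$ and $\gamma$. By Taylor's formula, the generator of $Y_\delta$ acts on $\varphi\in C^3_b(\rr^d)$ by
\begin{equation}\label{eq_Taylor}
\LL_\delta\varphi=\delta^{-1}\sum_\alpha(\bar q_\alpha-1)\partial_\alpha\varphi+\frac12\sum_{\alpha,\gamma}\bar q_{\alpha\gamma}\,\partial_\alpha\partial_\gamma\varphi+O(\delta).
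\end{equation}
Now let $\varphi\in C_c^\infty(\rr^d)$, and evaluate it and its derivatives at $y_t(\lambda)$. Proposition \ref{prop_div} with $F=\rho_\delta\,\partial_\alpha\varphi$ gives
\begin{equation}\label{eq_weakdisc}
\frac{\mathrm d}{\mathrm dt}\langle\rho_\delta,\varphi\rangle_\delta=\frac12\sum_{\alpha,\gamma}\langle\rho_\delta,\bar q_{\alpha\gamma}\partial_\alpha\partial_\gamma\varphi\rangle_\delta-\sum_{\alpha,v}\big\langle K_\alpha(\cdot,v),\nabla_v(\rho_\delta\partial_\alpha\varphi)\big\rangle_\delta+O(\delta).
\end{equation}
The integrands on the right are bounded by $C(|\rho_\delta|+\sum_v|\nabla_v\rho_\delta|)$. They vanish unless $y_t(\lambda)$ lies in a fixed compact set $E\subset\GG$.

By \eqref{eq_apriori}, the functions $t\mapsto\langle\rho_\delta,\varphi\rangle_\delta$ are therefore equicontinuous. Using Lemma \ref{lem_interp}(c), pass to a subsequence along which $u_\delta(t)$ converges weakly in $L^2(\mu)$ for every $t\in[s,T]$. The limit $u$ is weakly continuous, and it lies in $L^2(s,T;\HH)$ by \eqref{eq_apriori}.

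Integrate \eqref{eq_weakdisc} over $[s,t]$. Take $\chi\in C_c^\infty(\G)$ with $0\le\chi\le1$, and split each integrand on the right by multiplying it by $\chi$ and by $1-\chi$. By the Cauchy--Schwarz inequality, \eqref{eq_apriori} and Lemma \ref{lem_interp}(a), the part with $1-\chi$ is at most
\begin{equation}\label{eq_bdry}
C\,\mu\big(E\cap\operatorname{supp}(1-\chi)\big)^{1/2}+o(1),
\end{equation}
where $C$ does not depend on $\chi$.

In the part with $\chi$, the same bound \eqref{eq_apriori} lets us replace $\bar q_{\alpha\gamma}$, $K_\alpha$ and $\mu_\delta$ by $\one_{\{\alpha=\gamma\}}$, $K_\alpha^\infty$ and $\delta^dw$, with error $o(1)$. Summation by parts then moves $\nabla_v$ onto the smooth compactly supported function $\chi wK^\infty_\alpha$. By weak convergence and \eqref{eq_mean}, this part converges to the time integral of
\[
\frac12\int_\G u\Big(\chi w\sum_\alpha\partial^2_\alpha\varphi+\sum_{\alpha,\gamma}\partial_\alpha\varphi\,\partial_\gamma(\chi wA_{\alpha\gamma})\Big)\dd y
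=-\frac12\int_\G\chi\sum_{\alpha,\gamma}A_{\alpha\gamma}\,\partial_\alpha\varphi\,\partial_\gamma u\dd\mu .
\]
Here we integrated by parts inside $\G$. The second derivatives of $\varphi$ cancel because $A-\mathrm{Id}$ is antisymmetric.

Now let $\chi$ equal $1$ on larger and larger compact sets exhausting $\G$. The first term in \eqref{eq_bdry} tends to zero, and we obtain
\[
\langle u(t),\varphi\rangle-\langle u_0,\varphi\rangle=-\int_s^t\E(\varphi,u(t'))\dd t'.
\]
By Proposition \ref{prop_ineq}(a), this holds for all $\varphi\in\HH$. Any solution in $L^2(s,T;\HH)$ of this linear equation has its time derivative in $L^2(s,T;\HH^*)$, and hence satisfies $\frac{\mathrm d}{\mathrm dt}\|u\|^2=-2\E(u,u)\le0$ \cite[Chapter 3]{LM}. So the solution is unique, and $u(t)=P^*_{t-s}u_0$.
\end{proof}

\subsection{Step 3: Arbitrary initial conditions}
By conditioning and the Skorokhod representation theorem, it suffices to treat deterministic initial conditions $Y_\delta(0)\to y\in\GG$. Let $\widetilde Y$ be a limit of $Y_\delta$ along a subsequence, as given by Proposition \ref{prop_GS}(b). We claim that
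\begin{equation}\label{eq_claim}
\ev f(\widetilde Y(t))=P_tf(y),\qquad f\in C_c(\GG),\quad t>0.
\end{equation}

Fix a large $R$. Let $\Omega_{R,s}$ be the event that $Y_\delta$ stays in $T_R$ during $[0,s]$. Let $\rho^R_\delta(s)$ be the density of $X(s/\delta^2)$ on this event with respect to $\mu_\delta$, and put $n(s)=\|\rho_\delta^R(s)\|_\delta^2$. For $\delta\le1$, the function $I_s\rho^R_\delta(s)$ vanishes outside $T_{R+2}$ and has $L^1(\mu)$ norm at most $C$. Proposition \ref{prop_ineq}(c), Lemma \ref{lem_interp} and \eqref{eq_energy} give
\[
n\le-Cr^2n'+C_Rr^{-\nu},\qquad0<r\le1.
\]
As long as $n\ge2C_R$, we can take $r=(2C_R/n)^{1/\nu}$, which yields $n'\le-c_Rn^{1+2/\nu}$. Since $n$ is non-increasing, $n(s)\le C'_R(1+s^{-\nu/2})$ uniformly in $\delta$.

Fix $0<s<t$. Along a further subsequence, $I_s\rho^R_\delta(s)$ converges weakly in $L^2(\mu)$ to a sub-probability density $u_0$. Run the chain without killing after time $s$. Proposition \ref{prop_dens} and Lemma \ref{lem_interp}(c) give
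\[
\ev\big[f(Y_\delta(t));\Omega_{R,s}\big]\to\langle u_0,P_{t-s}f\rangle,\qquad
\ev\big[g(Y_\delta(s));\Omega_{R,s}\big]\to\int g\,u_0\dd\mu
\]
for $g\in C_c(\GG)$. The second limit extends to $g\in C_0(\GG)$, so we can take $g=P_{t-s}f$. Consequently,
\[
\big|\ev f(\widetilde Y(t))-\ev P_{t-s}f(\widetilde Y(s))\big|\le2\|f\|_\infty\limsup_{\delta\downarrow0}\pp(\Omega_{R,s}^c).
\]
By tightness, the right side tends to $0$ as $R\to\infty$. Now let $s\downarrow0$. The Feller property and the continuity of $\widetilde Y$ give \eqref{eq_claim}.

Thus the law of $Y_\delta(t)$ converges to $p_t(y,z)\mu(\mathrm dz)$ whenever the starting points converge to $y$. By translation invariance, this also holds for starting points in $\delta\GT+\rr\one$, which is the state space of the time-homogeneous Markov process $Y_\delta$. The Markov property and induction on the number of times give convergence of all finite-dimensional distributions. Together with tightness, this proves Theorem \ref{thm_conv}. \qed

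\section{Properties of the limit}

We prove the four parts of Theorem \ref{thm_prop} in turn. By Theorem \ref{thm_exist}, $Y(t)\in\G$ almost surely for each $t>0$.

\subsection{Generator and reflection}
For $\alpha=(k,i)$ with $k\ge2$, let $g_\alpha$ be the distance from $\lambda^k_i$ to the nearest particle on level $k-1$. By interlacing, all other particles on levels $k$ and $k-1$ are at least this far from $\lambda^k_i$. So \eqref{eq_rate} and \eqref{eq_ellip} give $|\bar q_\alpha-1|\le C/(1+g_\alpha)$. For $k=1$ we have $\bar q_\alpha=1$.

The assumption on $\varphi$ gives $|\partial_\alpha\varphi|\le C\delta g_\alpha$. By \eqref{eq_Taylor}, the functions $\LL_\delta\varphi$ are therefore uniformly bounded. Expanding \eqref{eq_rate} shows that they converge to $\LL\varphi$ locally uniformly in $\G$. Since $Y$ spends zero time on $\partial\G$, Theorem \ref{thm_conv} and bounded convergence allow us to pass to the limit in the martingales $\varphi(Y_\delta(t))-\int_0^t\LL_\delta\varphi(Y_\delta(s))\dd s$. This proves (a).

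In particular, for $\varphi\in C_c^\infty(\G)$ and $g\in\HH$ we have $\E(\varphi,g)=-\langle\LL\varphi,g\rangle$. Hence, as differential operators in $\G$,
\begin{equation}\label{eq_divform}
\LL=\frac1{2w}\sum_{\alpha,\gamma}\partial_\gamma\big(wA_{\alpha\gamma}\,\partial_\alpha\big).
\end{equation}

\subsection{The SDE for $\theta>1$}
We first show that $w/\ell$ is integrable over bounded sets for every $\ell\in\F$. As in \cite[Section 2]{BS}, we use the Dixon--Anderson integral with unequal exponents \cite[Proposition 4.2.1]{For}. It states that, for $s_1,\dots,s_k>0$,
\[
\int\Delta(x)\prod_{j,r}|x_j-y^k_r|^{s_r-1}\dd x=\frac{\prod_r\Gamma(s_r)}{\Gamma(\sum_rs_r)}\prod_{r<r'}|y^k_r-y^k_{r'}|^{s_r+s_{r'}-1},
\]
where $x\in\rr^{k-1}$ interlaces with $y^k$. Take $s_i=\theta-1$ and all other exponents equal to $\theta$. Under the corners process, the conditional mean of $\prod_j|y^k_i-y^{k-1}_j|^{-1}$ given $y^k$ is then $C\prod_{r\ne i}|y^k_i-y^k_r|^{-1}$. This is integrable under the Hermite ensemble. The claim follows for differences between adjacent levels, and by interlacing for all $\ell$.

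Lemma \ref{lem_vol} now gives $\int_{B(y,r)}\ell^{-1}\dd\mu\le CV(y,r)/r$. Summing the upper bound in \eqref{eq_Gauss} over annuli, we obtain
\begin{equation}\label{eq_b}
\ev_y|b(Y(t))|\le Ct^{-1/2},\qquad y\in\GG .
\end{equation}

Let $\varphi\in C_c^\infty(\rr^d)$ and let $g\in\HH$ be bounded. Take a smooth $\chi:\rr\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put $\chi_\varepsilon=\prod_\ell\chi(\ell/\varepsilon)$. By \eqref{eq_divform}, $\E(\varphi,g\chi_\varepsilon)=-\int g\chi_\varepsilon\LL\varphi\dd\mu$. Since $|\nabla\chi_\varepsilon|\le C\sum_\ell\ell^{-1}\one_{\{\ell\le2\varepsilon\}}$, dominated convergence gives $\E(\varphi,g)=-\int g\,\LL\varphi\dd\mu$.

Apply this to $g=P_s^*g_0$, with $g_0$ bounded and compactly supported, and integrate in $s$. We get $P_t\varphi-\varphi=\int_0^tP_s\LL\varphi\dd s$ almost everywhere. Since $Y(s)$ has a density for $s>0$, the process $\varphi(Y(t))-\int_0^t\LL\varphi(Y(t'))\dd t'$ is a martingale on each interval $[s,\infty)$. By \eqref{eq_b} it is a martingale on $[0,\infty)$. Hence $Y$ solves \eqref{eq_SDE}, by \cite[Chapter 5, Proposition 4.6]{KS}.

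Conversely, let $Y'$ be any solution. For almost every $s>0$ we have $Y'(s)\in\G$ almost surely. Weak uniqueness from points of $\G$ holds for $\theta>1$ by \cite[Theorem 4.1]{GS}. So for such $s$, the process $Y'(s+\cdot)$ is distributed as $Y$ started from $Y'(s)$. Letting $s\downarrow0$ and using the Feller property proves (b).

\subsection{Failure of the semimartingale property for $\theta<1$}
Put $G=Y^2_1-Y^1_1$, $H=Y^2_1-Y^2_2$ and $Z=G^2/2$, so that $0\le G\le H$. Part (a) applies to $\varphi=F((y^2_1-y^1_1)^2/2)$ for every $F\in C_c^\infty(\rr)$. It shows that, for a Brownian motion $B$,
\begin{equation}\label{eq_Z}
\mathrm dZ=\big(\theta+(1-\theta)G/H\big)\dd t+2\sqrt Z\dd B .
\end{equation}
Consequently, on $\{G>0\}$,
\begin{equation}\label{eq_G}
\mathrm dG=\sqrt2\dd B-(1-\theta)\big(G^{-1}-H^{-1}\big)\dd t .
\end{equation}
If $G$ were a semimartingale, the drift in \eqref{eq_G} would be the restriction to $\{G>0\}$ of its finite variation part. Then $\int_0^t(G^{-1}-H^{-1})\dd s$ would be almost surely finite for all $t$. We show that it is not.

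Suppose first that $H(0)>2$ and $0<G(0)<\varepsilon$. Let $T$ be the minimum of $1$ and the first time at which $H\le1$. By \eqref{eq_four} and Kolmogorov's criterion, there is a $t_0>0$, independent of the starting point, with $\pp(T>t_0)\ge3/4$. The drift in \eqref{eq_G} is non-positive. So for small $\varepsilon$, $G$ hits $0$ before $t_0$ with probability at least $3/4$. Thus it hits $0$ before $T$ with positive probability.

By Girsanov's theorem, $B(t)+\int_0^{t\wedge T}\frac{1-\theta}{\sqrt2H}\dd s$ is a Brownian motion under an equivalent measure. Under that measure, \eqref{eq_Z} shows that $\sqrt Z$ agrees up to time $T$ with a Bessel process of dimension $\theta$. The occupation measure of such a process is $L^a_t\,a^{\theta-1}\dd a$, where $L$ is continuous and $L^0_t>0$ after the first zero \cite[Chapter XI, Exercise (1.26)]{RY}. Since $\int_0^1a^{\theta-2}\dd a=\infty$, we get $\int_0^TG^{-1}\dd s=\infty$ with positive probability. On the other hand, $\int_0^TH^{-1}\dd s\le1$.

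For an arbitrary initial law, the lower bound in \eqref{eq_Gauss} shows that $H(1)>2$ and $0<G(1)<\varepsilon$ with positive probability. The Markov property completes the proof of (c).

\subsection{Gibbs initial conditions}
The first $k$ levels of $X$, and hence of $Y$, evolve autonomously, and the restriction of a $\theta$--Gibbs law is $\theta$--Gibbs. So it suffices to treat level $N$. By conditioning, we may assume that $Y^N(0)$ is deterministic.

Suppose that $\delta\lambda^N$ converges to a vector with distinct entries. By Stirling's formula and Scheff\'e's lemma, the rescaled conditional laws \eqref{eq_JG} converge to the Dixon--Anderson ones. The latter depend weakly continuously on the top level in the closed Weyl chamber. A diagonal argument therefore gives Jack--Gibbs initial laws, with deterministic top levels, such that $Y_\delta(0)\to Y(0)$ in law.

For $t>0$, the array $X(t/\delta^2)$ is Jack--Gibbs and $Y^N(t)$ has distinct entries almost surely. The same convergence of conditional laws, together with Theorem \ref{thm_conv}, shows that $Y(t)$ is $\theta$--Gibbs.

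To identify $Y^N$ we use symmetric polynomials as test functions, following \cite{RS}. By Proposition \ref{prop_GS}(a), the process $z_i=(Y_\delta)^N_i-\delta\theta i$ has generator
\[
f\mapsto\delta^{-2}\sum_i\prod_{r\ne i}\Big(1+\frac{\theta\delta}{z_i-z_r}\Big)\big(f(z+\delta e_i)-f(z)\big)-\delta^{-1}\sum_i\partial_if(z).
\]
If $f$ is a symmetric polynomial, this expression is symmetric and has at most simple poles on the diagonals. It is therefore a symmetric polynomial, of degree at most $\deg f$. As $\delta\downarrow0$ it converges to
\[
\frac12\sum_i\partial_i^2f+\sum_i\sum_{r\ne i}\frac{\theta}{z_i-z_r}\,\partial_if,
\]
which is the generator of \eqref{eq_DBM} applied to $f$.

The discrete chain has a constant total jump rate. The squared norm of the solution of \eqref{eq_DBM} is a squared Bessel process, so that solution has Gaussian tails. Dynkin's formula thus applies to both processes. On each finite-dimensional space of symmetric polynomials of bounded degree, their semigroups are the exponentials of their generators, and these exponentials converge.

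By the Markov property, all joint moments of symmetric polynomials at finitely many times converge to those of the Dyson Brownian motion. Permute the coordinates at each of these times uniformly and independently. Then all joint moments converge, and the limiting law is determined by its moments. Sorting the coordinates again shows that $Y^N$ has the finite-dimensional distributions of \eqref{eq_DBM}. This proves (d). \qed

\end{document}
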